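\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newenvironment{pf}{\par\noindent\emph{Proof:} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\bA}{\bm{A}}\newcommand{\bB}{\bm{B}}\newcommand{\bC}{\bm{C}}
\newcommand{\bD}{\bm{D}}\newcommand{\bG}{\bm{G}}\newcommand{\bH}{\bm{H}}
\newcommand{\bI}{\bm{I}}\newcommand{\bL}{\bm{L}}\newcommand{\bQ}{\bm{Q}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bLam}{\bm{\Lambda}}\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\ba}{\bm{a}}\newcommand{\bb}{\bm{b}}\newcommand{\be}{\bm{e}}
\newcommand{\bg}{\bm{g}}\newcommand{\bp}{\bm{p}}\newcommand{\br}{\bm{r}}
\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}\newcommand{\bw}{\bm{w}}
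\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\bxi}{\bm{\xi}}\newcommand{\blam}{\bm{\lambda}}
\newcommand{\E}{\mathbb{E}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{Gaussian MIMO BC-MAC Duality With Peak Power Constraints:
The Capacity Region to Within a Sharp Universal Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duality with the multiple access channel (MAC) gives the capacity region of the
Gaussian multiple-input multiple-output (MIMO) broadcast channel (BC) under
constraints on the transmit covariance. Amplifiers, however, constrain every
transmitted symbol, and Gaussian signaling is then infeasible. This paper
develops a nonlinear form of the duality that applies to such constraints.
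Suppose that any collection of per-antenna, per-base-station and sum power
limits must hold on average, and that no symbol may exceed a limit by more than
a factor $\beta$. We prove that the capacity region contains the region given by
the dual MAC once the powers are divided by an explicit constant
$\kappa(\beta)$. The constant does not depend on the channel, on the number of
antennas or users, or on the signal-to-noise ratio, and it is the best possible
for every $\beta$. It equals $e$ (4.34 dB) for a pure peak constraint, and it is
below 0.1 dB for a peak-to-average ratio of four. The scheme passes the Gaussian
signal through a fixed soft limiter at each antenna and absorbs the distortion
into the dirty paper code. For $M$ arbitrary linear constraints, such as
interference limits at primary receivers, the worst-case power loss is shown to
be $(1+o(1))\max\{1,(\log M)/\beta\}$.
\end{abstract}

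\section{Introduction}\label{sect:intro}

The base station (BS) of a Gaussian multiple-input multiple-output (MIMO)
broadcast channel (BC) uses several antennas to deliver independent messages to
several users. When only second moments of the transmitted signal are
constrained, dirty paper coding (DPC) with Gaussian codebooks is optimal
\cite{WSS}, and the capacity region is computed from a dual multiple access
channel (MAC). This was shown for a sum power constraint in \cite{VJG,VT}, for
per-antenna constraints in \cite{Yu,YuLan}, and for an arbitrary family of linear
covariance constraints by Zhang, Zhang, Liang, Xin and Poor \cite{ZZLXP}.

Per-antenna constraints are studied because each antenna has its own amplifier.
An amplifier saturates, so it limits the peak of its signal as well as the
average. A covariance constraint cannot express such a limit, and none of the
results above applies to it. Earlier work on peak limits is of two kinds:

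\begin{enumerate}
\item \emph{Single-User Capacity Bounds
(\cite{Shannon,Smith,ShamaiBarDavid,Dytso,LiMoser}):}\\
For a scalar channel, the entropy power inequality shows that a peak limit costs
at most a fixed factor in power \cite{Shannon,ShamaiBarDavid}. The optimal input
is discrete, and no closed form for the capacity is known
\cite{Smith,ShamaiBarDavid}. For MIMO links, upper and lower bounds have been
obtained from the geometry of the set of noiseless outputs \cite{Dytso,LiMoser}.
\item \emph{Multiuser Precoder Designs (\cite{MohammedLarsson,StuderLarsson}):}\\
For large arrays, precoders with constant envelope or with a small
peak-to-average power ratio (PAPR) have been designed and evaluated on random
channels.
\end{enumerate}

These works leave open how much of the DPC region survives a peak limit on an
arbitrary channel. The obvious methods lose an unbounded amount. Independent
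bounded inputs give up the beamforming gain, which can be as large as the number
$N$ of antennas. Backing off until a Gaussian vector rarely clips can cost a
factor of order $\log N$. Clipping and treating the distortion as noise makes
the rates saturate at high signal-to-noise ratio (SNR). We are not aware of an
earlier bound for the MIMO BC that is uniform in the channel and in its size.

\subsection{Overview of the Main Results}

Let $\cC_\beta(\bp)$ be the capacity region when the average powers are limited
by the vector $\bp$ and the instantaneous powers by $\beta\bp$. The region
$\cC_\infty(\bp)$ is the one computed by BC-MAC duality. Our main result,
Proposition~\ref{prop:main}, states that
\begin{align}\label{eq:headline}
\cC_\infty\big(\bp/\kappa(\beta)\big)\subseteq\cC_\beta(\bp)\subseteq\cC_\infty(\bp)
\end{align}
for every MIMO BC and every family of power constraints on antennas or on groups
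of antennas. Here $\kappa(\beta)$ is the high-SNR loss of a single-antenna,
single-user channel. Thus no broadcast channel, of any size and at any SNR, is
hurt more by a peak limit than that scalar channel, and the constant cannot be
improved. Since $\kappa(4)<1.023$, the inclusions determine the entire capacity
region to within 0.1 dB when the PAPR is 6 dB. They also hold for multicarrier
transmission with a peak limit on every time sample.

The tool is a nonlinear BC-MAC duality (Proposition~\ref{prop:duality}). Take an
optimal operating point of the dual MAC, and pass the corresponding Gaussian BC
signal through the gradient of a convex function. With suitable auxiliary
variables, the BC then achieves the weighted sum rate of the MAC plus one
correction term, the average of the logarithm of the Jacobian weighted by the
transmit covariance. If the nonlinearity acts separately on each antenna and
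preserves entropy there, the correction is zero.

The same duality handles the general linear constraints of \cite{ZZLXP} when
they are imposed on every symbol. In that case the loss must grow with the number
$M$ of constraints, and Proposition~\ref{prop:general} determines its worst-case
value asymptotically, including the leading constant.

The entropy estimate in the proof is modeled on Barthe's transportation proof of
the reverse Brascamp--Lieb inequality \cite{Barthe}.
Section~\ref{subsect:BL} describes this connection and related work.

\subsection{Organization and Notation}

Section~\ref{sect:model} gives the model and the two known coding results that we
use. Section~\ref{sect:duality} proves the nonlinear duality, and
Section~\ref{sect:capacity} applies it to the capacity region.
Section~\ref{sect:numerical} lists values of the gap, and
Section~\ref{sect:conclusions} closes with what remains open. Two proofs are
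placed in the Appendix.

Logarithms are natural. We write $(\cdot)^H$ for the conjugate transpose,
$|\cdot|$ for the determinant of a matrix, and $h(\cdot)$ for differential
entropy. The space $\mathbb{C}^N$ is identified with $\mathbb{R}^{2N}$, and
$\underline{\bB}$ is the real matrix that represents a complex matrix $\bB$. Thus
$\bB^H$ is represented by $\underline{\bB}^T$, and
$|\underline{\bS}|=|\bS|^2$ for Hermitian $\bS$. The derivative $\phi'$ of a map
$\phi$ is always its real Jacobian matrix. For a vector $\bv$, the symbols
$\bv_{\le s}$, $\bv_{<s}$ and $\bv_{>s}$ denote the indicated groups of entries.

\section{System Model}\label{sect:model}

The BS has $N$ antennas and serves $K$ users. User $k$ has $N_k$ antennas and
observes
\begin{align}
\by_k=\bH_k\bx+\bz_k,\qquad k=1,\dots,K,
\end{align}
where $\bx\in\mathbb{C}^N$, and the noise $\bz_k\sim\CN(\bm 0,\bI)$ is independent
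over time. The matrices $\bH_k$ are arbitrary, fixed, and known at all terminals.
Each user requires its own independent message.

\subsection{Average and Peak Transmit Constraints}

Let $\bA_1,\dots,\bA_M$ be positive semidefinite matrices with positive definite
sum. Let $\bp=(P_1,\dots,P_M)$ have positive entries, and let $\beta\ge1$. A code
of length $T$, whose encoder may be randomized, must satisfy for every $m$
\begin{align}
\frac1T\sum_{t=1}^T\E\big[\bx(t)^H\bA_m\bx(t)\big]&\le P_m,\label{eq:avg}\\
\bx(t)^H\bA_m\bx(t)&\le\beta P_m\quad\text{surely, for every }t.\label{eq:peak}
\end{align}
The capacity region is denoted by $\cC_\beta(\bp)$. For $\beta=\infty$ only
\eqref{eq:avg} remains, which is the model of \cite{ZZLXP}. For $\beta=1$,
\eqref{eq:avg} is redundant and we have a pure peak constraint.

Per-antenna limits, limits on the antennas of each cooperating BS, and a sum
power limit all correspond to diagonal matrices $\bA_m$. An interference limit at
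a primary receiver with channel $\ba^H$ corresponds to $\bA_m=\ba\ba^H$.

The regions $\cC_\beta(\bp)$ are compact and convex, and they remain achievable
when any rate is lowered. To prove that one contains another, it therefore
suffices to compare the maxima of $\bw^T\br$ over the two regions for all
positive weight vectors $\bw$. We label the users so that
$w_1\ge\dots\ge w_K>0$, and we set $w_{K+1}=0$.

\subsection{The Dual MAC}

In the dual MAC, user $k$ transmits through $\bH_k^H$ with covariance
$\bQ_k\succeq\bm 0$, and the noise at the BS has covariance $\bLam\succ\bm 0$.
With $\bQ=(\bQ_1,\dots,\bQ_K)$, its largest weighted sum rate is
\begin{align}\label{eq:W}
W(\bLam,\bQ)=\sum_{k=1}^K(w_k-w_{k+1})\log\frac{|\bLam+\bG_k|}{|\bLam|},
\qquad \bG_k=\sum_{j=1}^k\bH_j^H\bQ_j\bH_j .
\end{align}

\begin{fact}[\cite{WSS}, {\cite[Corollary 1]{ZZLXP}}]\label{fact:dual}
Under the single average constraint $\E[\bx^H\bLam\bx]\le P$, the maximum of
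$\bw^T\br$ over the capacity region of the BC equals the maximum of
$W(\bLam,\bQ)$ subject to $\sum_k\tr\bQ_k\le P$.
\end{fact}

\subsection{Encoding and Decoding Strategy}

We use DPC in its general form, which is the successive version of Marton's code.

\begin{fact}[\cite{Marton}, {\cite[Ch.~8]{EGK}}]\label{fact:marton}
Let $(u_1,\dots,u_n,\bx)$ be jointly distributed and independent of the noise,
with $\bx^H\bA_m\bx\le\beta P_m<\infty$ almost surely and
$\E[\bx^H\bA_m\bx]<P_m$ for all $m$. Assign substream $s$ to user $k(s)$. If the
mutual informations below are finite, then the substreams can simultaneously
carry the rates
\begin{align}\label{eq:marton}
\big[I(u_s;\by_{k(s)})-I(u_s;\bu_{<s})\big]^+,\qquad s=1,\dots,n,
\end{align}
under \eqref{eq:avg} and \eqref{eq:peak}.
\end{fact}

This form follows from the finite-alphabet theorem in the usual way. Substreams
with a negative difference are dropped, which can only increase the other
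differences. The remaining $u_s$ are finely quantized, and each input symbol is
drawn from its conditional law given the quantized values.

\section{Nonlinear BC-MAC Duality}\label{sect:duality}

We first single out the MAC solutions from which the BC code is built.

\begin{definition}
The pair $(\bLam,\bQ)$ is an \emph{operating point} if $\bQ$ maximizes
$W(\bLam,\bQ)-\sum_k\tr\bQ_k$ over all positive semidefinite tuples. Its
\emph{transmit covariance} is
\begin{align}\label{eq:Sigma}
\bSig=\sum_{k=1}^K(w_k-w_{k+1})\big[\bLam^{-1}-(\bLam+\bG_k)^{-1}\big].
\end{align}
\end{definition}

The next statement is the minimax duality of \cite{Yu,YuLan,ZZLXP}, arranged so
that the noise covariance is nonsingular. Appendix~\ref{app:point} proves it in
this form.

\begin{proposition}\label{prop:point}
For every $\epsilon>0$ there is an operating point with
$\bLam=\sum_m\lambda_m\bA_m$ and all $\lambda_m>0$, such that
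$\tr(\bA_m\bSig)<P_m$ for all $m$ and
\begin{align}
W(\bLam,\bQ)\ge\max_{\br\in\cC_\infty(\bp)}\bw^T\br-\epsilon .
\end{align}
\end{proposition}

Given an operating point, we \emph{whiten} it by taking $\bLam^{1/2}\bx$ as the
channel input. This replaces $\bH_k$, $\bA_m$, $\bSig$ and $\bLam$ by
$\bH_k\bLam^{-1/2}$, $\bLam^{-1/2}\bA_m\bLam^{-1/2}$,
$\bLam^{1/2}\bSig\bLam^{1/2}$ and $\bI$. It does not change $W$,
$\tr(\bA_m\bSig)$ or the capacity regions. If all the $\bA_m$ are diagonal, then
so is the $\bLam$ of Proposition~\ref{prop:point}, and the $\bA_m$ stay diagonal.

\begin{definition}
Let $\bg\sim\CN(\bm 0,\bSig)$. A map $\phi:\mathbb{C}^N\to\mathbb{C}^N$ is a
\emph{limiter} for $\bg$ if it is the gradient of a convex function and is
locally Lipschitz, if $\phi'(\bg)$ exists and is positive definite almost
surely, and if $\E\|\log\phi'(\bg)\|<\infty$. Here $\log$ is the matrix
logarithm.
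\end{definition}

\begin{proposition}[Nonlinear duality]\label{prop:duality}
Let $(\bI,\bQ)$ be an operating point with transmit covariance $\bSig$, and let
$\phi$ be a limiter for $\bg\sim\CN(\bm 0,\bSig)$. Suppose that $\bx=\phi(\bg)$
satisfies $\bx^H\bA_m\bx\le\beta P_m<\infty$ almost surely and
$\E[\bx^H\bA_m\bx]<P_m$ for all $m$. Then
\begin{align}\label{eq:duality}
\max_{\br\in\cC_\beta(\bp)}\bw^T\br\ \ge\
W(\bI,\bQ)+\E\,\tr\big(\underline{\bSig}\,\log\phi'(\bg)\big).
\end{align}
\end{proposition}

The proof uses a variant of the determinant inequality of Ball and Barthe
\cite{Barthe}.

\begin{lemma}\label{lem:det}
Let $\bB$ be a real matrix, let $\bPhi$ be real symmetric and positive definite,
and let $\bC=\bB(\bI+\bB^T\bB)^{-1}\bB^T$. Then
\begin{align}
\log|\bI+\bB^T\bPhi\bB|\ge\log|\bI+\bB^T\bB|+\tr(\bC\log\bPhi).
\end{align}
\end{lemma}

\begin{pf}
Work in an eigenbasis of $\bPhi$. By the Cauchy--Binet formula,
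$|\bI+\bB^T\bPhi^t\bB|$ is a sum of exponentials in $t$ with nonnegative
coefficients, so its logarithm is convex in $t$. The derivative of the logarithm
at $t=0$ is $\tr(\bC\log\bPhi)$. Compare the value at $t=1$ with the tangent at
$t=0$.
\end{pf}

\noindent\emph{Proof of Proposition~\ref{prop:duality}:}
If every $\bQ_k$ is zero, then the right side of \eqref{eq:duality} is zero. We
assume otherwise.

\emph{1) Substreams.} Decompose
$\bQ_k=\sum_{s:\,k(s)=k}q_s\be_s\be_s^H$ with $q_s>0$ and unit vectors $\be_s$.
Number the substreams $s=1,\dots,n$ so that $k(s)$ is nondecreasing. Put
$\omega_s=w_{k(s)}$, $\omega_{n+1}=0$ and $\delta_s=\omega_s-\omega_{s+1}\ge0$,
and define
\begin{align*}
\bb_s=\sqrt{q_s}\,\bH_{k(s)}^H\be_s,\quad
\bB_s=[\bb_1,\dots,\bb_s],\quad
\bS_s=\bI+\bB_s^H\bB_s,\quad
\bC_s=\bB_s\bS_s^{-1}\bB_s^H .
\end{align*}
We have $|\bS_s|=|\bI+\bB_s\bB_s^H|$ and
$\bC_s=\bI-(\bI+\bB_s\bB_s^H)^{-1}$. Regrouping the sums in \eqref{eq:W} and
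\eqref{eq:Sigma} by substreams gives
\begin{align}\label{eq:streams}
W(\bI,\bQ)=\sum_{s=1}^n\delta_s\log|\bS_s|,\qquad
\bSig=\sum_{s=1}^n\delta_s\bC_s .
\end{align}

\emph{2) Auxiliary variables.} Factor $\bS_n=\bL\bD\bL^H$, where $\bL$ is lower
triangular with unit diagonal and $\bD=\diag(D_1,\dots,D_n)$. The leading
$s\times s$ blocks of $\bL$ and $\bD$ factor $\bS_s$, so $|\bS_s|=D_1\cdots D_s$.
Let $\bxi$ have independent entries $\xi_s\sim\CN(0,\omega_s/D_s)$, and set
$\bv=\bL^{-H}\bxi$. Since $\omega_s=\sum_{j\ge s}\delta_j$,
\begin{align}\label{eq:covv}
\E[\bv\bv^H]=\sum_{j=1}^n\delta_j
\begin{bmatrix}\bS_j^{-1}&\bm 0\\ \bm 0&\bm 0\end{bmatrix}.
\end{align}
By \eqref{eq:streams}, $\bB_n\bv$ has covariance $\bSig$. We therefore take
\begin{align}\label{eq:scheme}
\bg=\bB_n\bv,\qquad \bx=\phi(\bg),\qquad \bu=\bv+\bB_n^H\bx .
\end{align}

\emph{3) The receivers.} At an operating point, the derivative of
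$W-\sum_k\tr\bQ_k$ with respect to $\log q_s$ is zero. Using
$\bB_j^H(\bI+\bB_j\bB_j^H)^{-1}\bB_j=\bI-\bS_j^{-1}$ and then \eqref{eq:covv},
this condition reads
\begin{align}\label{eq:balance}
q_s=\sum_{j\ge s}\delta_j\,\bb_s^H(\bI+\bB_j\bB_j^H)^{-1}\bb_s
=\sum_{j\ge s}\delta_j\big(1-[\bS_j^{-1}]_{ss}\big)=\omega_s-\E|v_s|^2 .
\end{align}
Whatever the limiter is, \eqref{eq:scheme} gives
\begin{align}
u_s-\sqrt{q_s}\,\be_s^H\by_{k(s)}=v_s-\sqrt{q_s}\,\be_s^H\bz_{k(s)} .
\end{align}
By \eqref{eq:balance}, the right side has variance $\omega_s$. Hence
\begin{align}\label{eq:receiver}
h(u_s\mid\by_{k(s)})\le\log(\pi e\,\omega_s).
\end{align}

\emph{4) The encoder.} Fix $s$. Since $\bL^{-H}$ is upper triangular with unit
diagonal, $\bv_{>s}$ and $\bxi_{>s}$ determine each other, and
\begin{align}\label{eq:condv}
h(\bv_{\le s}\mid\bv_{>s})=h(\bxi_{\le s})
=\sum_{j\le s}\log(\pi e\,\omega_j)-\log|\bS_s| .
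\end{align}
For a fixed value of $\bv_{>s}$, we have $\bu_{\le s}=F(\bv_{\le s})$ with
$F(\ba)=\ba+\bB_s^H\phi(\bB_s\ba+\bm c)$ and a constant vector $\bm c$. The
gradient of a convex function is monotone, so
\begin{align*}
\operatorname{Re}\,(\ba_1-\ba_2)^H\big(F(\ba_1)-F(\ba_2)\big)\ge\|\ba_1-\ba_2\|^2 .
\end{align*}
Thus $F$ is injective. It is also locally Lipschitz, and its Jacobian is almost
surely $\bI+\underline{\bB}_s^T\phi'(\bg)\underline{\bB}_s$. The change of
variables formula, \eqref{eq:condv} and Lemma~\ref{lem:det} now yield
\begin{align}
h(\bu_{\le s})&\ge h(\bu_{\le s}\mid\bv_{>s})\notag\\
&=h(\bv_{\le s}\mid\bv_{>s})
+\E\log\big|\bI+\underline{\bB}_s^T\phi'(\bg)\underline{\bB}_s\big|\notag\\
&\ge\sum_{j\le s}\log(\pi e\,\omega_j)+\log|\bS_s|
+\E\,\tr\big(\underline{\bC}_s\log\phi'(\bg)\big).\label{eq:encoder}
\end{align}
The last line uses
$\log|\bI+\underline{\bB}_s^T\underline{\bB}_s|=2\log|\bS_s|$.

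\emph{5) The rates.} The vector $\bu$ has finite variance, and by
\eqref{eq:encoder} we have $h(\bu_{\le s})>-\infty$. Hence $h(\bu_{\le s})$,
$h(u_s)$ and $I(u_s;\bu_{<s})$ are finite, as is
$I(u_s;\by_{k(s)})\le I(\bx;\by_{k(s)})$. By Fact~\ref{fact:marton} and
\eqref{eq:receiver}, substream $s$ can carry a rate of at least
\begin{align*}
R_s=h(u_s\mid\bu_{<s})-\log(\pi e\,\omega_s).
\end{align*}
Summing by parts and applying \eqref{eq:encoder},
\begin{align*}
\sum_s\omega_sR_s=\sum_s\delta_s\sum_{j\le s}R_j
\ge\sum_s\delta_s\Big[\log|\bS_s|
+\E\,\tr\big(\underline{\bC}_s\log\phi'(\bg)\big)\Big].
\end{align*}
By \eqref{eq:streams}, this is the right side of \eqref{eq:duality}.
\hfill$\blacksquare$

\begin{remark}
For $\phi(\bg)=\bg$ we have $\bu=\bL\bD\bxi$, and \eqref{eq:scheme} is ordinary
Gaussian DPC. In that case $\bu_{\le s}$ is independent of $\bv_{>s}$, so the
conditioning in \eqref{eq:encoder} loses nothing. This is where the structure of
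the dual MAC enters. For a nonlinear $\phi$, the distortion is part of $\bu$ and
is known to the encoder. It never appears in \eqref{eq:receiver}, which is why
the rates do not saturate at high SNR.
\end{remark}

\section{Capacity Region Under Peak Constraints}\label{sect:capacity}

It remains to choose limiters that meet the constraints and make the correction
in \eqref{eq:duality} nonnegative. Throughout this section $1\le\beta<\infty$.

\subsection{Antenna Power Constraints}

Let $\rho$ be the random variable of largest entropy on $[0,\beta]$ with
$\E\rho\le1$. Its density is proportional to $e^{-\mu\rho}$. Here $\mu=0$ if
$\beta\le2$, and otherwise $\mu$ is the positive solution of
$1/\mu-\beta/(e^{\mu\beta}-1)=1$. Define
\begin{align}\label{eq:kappa}
\kappa(\beta)=e^{1-h(\rho)}=
\begin{cases}
e/\beta, & 1\le\beta\le2,\\[1mm]
\dfrac{\mu e^{1-\mu}}{1-e^{-\mu\beta}}, & \beta>2.
\end{cases}
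\end{align}
The following is the main result of the paper.

\begin{proposition}\label{prop:main}
Let $\bA_1,\dots,\bA_M$ be diagonal. For all $N$, $K$, $M$, all channel matrices
and all $\bp$,
\begin{align}\label{eq:main}
\cC_\infty\big(\bp/\kappa(\beta)\big)\subseteq\cC_\beta(\bp)\subseteq\cC_\infty(\bp).
\end{align}
For no $\beta$ can $\kappa(\beta)$ be replaced by a smaller constant.
\end{proposition}

\begin{pf}
The second inclusion is immediate. Write $\kappa=\kappa(\beta)$.

\emph{1) A scalar limiter.} Let $\theta$ be the increasing function that maps a
unit exponential random variable to $\kappa\rho$. Explicitly,
\begin{align}\label{eq:theta}
\theta(t)=
\begin{cases}
e\,(1-e^{-t}), & \beta\le2,\\[1mm]
-\dfrac{\kappa}{\mu}\log\big[1-(1-e^{-\mu\beta})(1-e^{-t})\big], & \beta>2.
\end{cases}
\end{align}
For $g\in\mathbb{C}$, put $\psi(g)=g\sqrt{\theta(|g|^2)/|g|^2}$. This map is
smooth, and it is the gradient of the convex function
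$\int_0^{|g|}\sqrt{\theta(r^2)}\,dr$. With $t=|g|^2$, the eigenvalues of
$\psi'(g)$ are $\sqrt{\theta(t)/t}$ and $\theta'(t)\sqrt{t/\theta(t)}$. Both are
positive, their logarithms are $O(1+t)$, and their product is $\theta'(t)$. If
$g\sim\CN(0,1)$, then $|g|^2$ is a unit exponential variable, whose entropy is
one. Therefore
\begin{align}\label{eq:psi}
|\psi(g)|^2\le\beta\kappa,\qquad \E|\psi(g)|^2\le\kappa,\qquad
\E\log|\psi'(g)|=h(\kappa\rho)-1=0 .
\end{align}

\emph{2) Achievability.} Apply Proposition~\ref{prop:point} with $\bp/\kappa$ in
place of $\bp$, and whiten. The $\bA_m$ remain diagonal, and
$\tr(\bA_m\bSig)<P_m/\kappa$. Let $\sigma_i^2=[\bSig]_{ii}$, and define $\phi$
antenna by antenna through
\begin{align}
x_i=\sigma_i\,\psi(g_i/\sigma_i).
\end{align}
If $\sigma_i=0$, set $x_i=g_i$, which is almost surely zero. Then $\phi$ is a
limiter. Because $\bA_m$ is diagonal, \eqref{eq:psi} gives
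\begin{align*}
\bx^H\bA_m\bx\le\beta\kappa\tr(\bA_m\bSig)\le\beta P_m,\qquad
\E[\bx^H\bA_m\bx]\le\kappa\tr(\bA_m\bSig)<P_m .
\end{align*}
The matrix $\log\phi'(\bg)$ is block diagonal, with one $2\times2$ block for each
antenna. The matching diagonal block of $\underline{\bSig}$ is
$\sigma_i^2\bI$. Hence, however the $g_i$ are correlated,
\begin{align}\label{eq:zero}
\E\,\tr\big(\underline{\bSig}\log\phi'(\bg)\big)
=\sum_{i:\,\sigma_i>0}\sigma_i^2\,\E\log|\psi'(g_i/\sigma_i)|=0 .
\end{align}
By Propositions~\ref{prop:point} and~\ref{prop:duality}, the maximum of
$\bw^T\br$ over $\cC_\beta(\bp)$ is at least its maximum over
$\cC_\infty(\bp/\kappa)$, less $\epsilon$. Since $\epsilon$ and $\bw$ are
arbitrary, the first inclusion holds.

\emph{3) Sharpness.} Consider the scalar channel $y=x+\sigma z$, where
$z\sim\CN(0,1)$, under $\E|x|^2\le1$ and $|x|^2\le\beta$. Let $d(y)$ be the
distance from $y$ to the disc $\{|y|^2\le\beta\}$, so that
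$\E\,d(y)^2\le\sigma^2$. Bounding $h(y)$ by the cross entropy with the density
proportional to $\exp(-\mu|y|^2-d(y)^2/\sigma)$ gives
\begin{align*}
h(y)\le\log\int_{\mathbb{C}}e^{-\mu|y|^2-d(y)^2/\sigma}\,dy+\mu(1+\sigma^2)+\sigma .
\end{align*}
As $\sigma\to0$, the right side tends to
$\log\pi+h(\rho)=\log(\pi e/\kappa)$. The capacity is therefore at most
$\log(1/(\kappa\sigma^2))+o(1)$. For any $\kappa'<\kappa$, this is below
$\log(1+1/(\kappa'\sigma^2))$ when $\sigma$ is small.
\end{pf}

\begin{remark}\label{rem:bits}
The gap can also be stated in rate. The region $\cC_\infty(\bp)$ is achieved by
Gaussian DPC \cite{WSS}, and dividing all its covariance matrices by $\kappa$
lowers the rate of user $k$ by at most $N_k\log\kappa$. Thus
$\cC_\beta(\bp)$ is within $N_k\log\kappa(\beta)$ nats of $\cC_\infty(\bp)$ for
user $k$, whatever the number of transmit antennas and of other users.
\end{remark}

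Since \eqref{eq:main} does not depend on the dimension, it extends to
frequency-selective channels by treating time samples as antennas.

\begin{corollary}\label{cor:ofdm}
Consider a multicarrier MIMO BC with a cyclic prefix and any number of carriers.
Suppose that a rate tuple is achievable with no peak limit when the average power
of each antenna $i$ is at most $P_i/\kappa(\beta)$. Then it is achievable with
average powers at most $P_i$ and with $|x_i(t)|^2\le\beta P_i$ at every antenna
$i$ and every time sample $t$.
\end{corollary}

\begin{pf}
One block of samples is one use of a MIMO BC with block circulant matrices. A
cyclic shift of the input only shifts the outputs. By time sharing among all
cyclic shifts of a given code, we may assume that the average constraint holds
separately at each position in the block. Apply Proposition~\ref{prop:main} with
one diagonal constraint for each pair of antenna and position. The prefix repeats
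samples, so it obeys the same limits.
\end{pf}

\begin{remark}
Some gap is unavoidable in any efficiently computable description of
$\cC_1(\bp)$. For one user and unit peak limits, let
$S=\max\{\|\bH\bx\|^2:|x_i|\le1\}$. The capacity is at most $S$, and antipodal
signaling achieves $S-O(S^2)$ as $S\to0$. Approximating $S$ within a factor below
$4/\pi$ is NP-hard \cite{BRS}. Unless $\mathrm{P}=\mathrm{NP}$, no
polynomial-time algorithm can locate the region within a power factor below
$4/\pi$, whereas \eqref{eq:main} locates it within the factor $e$ by convex
optimization.
\end{remark}

\subsection{Multiple General Linear Constraints}

We now allow arbitrary matrices $\bA_m$, as in \cite{ZZLXP}. Let $L(M,\beta)$ be
the infimum of the numbers $L$ such that
$\cC_\infty(\bp/L)\subseteq\cC_\beta(\bp)$ for every MIMO BC and every family of
$M$ constraints.

\begin{proposition}\label{prop:general}
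As $M\to\infty$, uniformly in $\beta\ge1$,
\begin{align}\label{eq:general}
L(M,\beta)=(1+o(1))\max\Big\{1,\frac{\log M}{\beta}\Big\}.
\end{align}
More precisely, let $t_0>3$ solve $t_0=1+\log M+3\log t_0$. Then for every $M$,
\begin{align}\label{eq:upper}
L(M,\beta)\le e^{8/t_0}\max\Big\{e^{2/t_0^2},\frac{t_0+1}{\beta}\Big\}.
\end{align}
\end{proposition}

The proof is in Appendix~\ref{app:general}. Its limiter acts on all antennas
jointly. It transports the Gaussian signal to its own conditional law on the
feasible set, and then amplifies it slightly.

\begin{remark}
A peak-to-average ratio of about $\log M$ is thus necessary and sufficient for
the covariance model of \cite{ZZLXP} to be asymptotically accurate in the worst
case. The comparison with Proposition~\ref{prop:main} shows that this logarithm
comes from constraints in many different directions. It does not come from the
number of amplifiers, since $M$ diagonal constraints cost at most $e$.
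\end{remark}

\subsection{Relationship to Brascamp--Lieb Inequalities}\label{subsect:BL}

Step 4 of the proof of Proposition~\ref{prop:duality} uses the device of
\cite{Barthe}: one-dimensional transport maps are combined into the gradient of a
convex function, and its Jacobian is bounded from below. For a real channel with
one user, the high-SNR limit of \eqref{eq:main} with $\beta=1$ corresponds to
Ball's lower bound on the volume of a zonoid \cite{Ball}. Courtade and Liu
\cite{CourtadeLiu} and Aras and Courtade \cite{ArasCourtade} proved general
comparisons between the best coupling of given marginals and the best coupling of
Gaussian marginals with the same entropies. Their results are the closest
antecedents of \eqref{eq:encoder} and \eqref{eq:zero}. For a single user, the
low-SNR limit of Proposition~\ref{prop:general} corresponds to the logarithmic
gap of the semidefinite relaxation in \cite{NRT}.

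The new step here is the choice \eqref{eq:scheme}. It makes the receiver terms in
Marton's bound insensitive to the nonlinearity. It also lets the triangular
factorization of the dual MAC control all the encoder terms with one explicit
memoryless map. This is what carries the comparison to every point of the
broadcast capacity region.

\section{Numerical Results}\label{sect:numerical}

Table~\ref{tab:kappa} evaluates \eqref{eq:kappa}. Each row is a guarantee for all
channels, and its power loss is approached by the scalar channel at high SNR. The
last column is the rate loss of Remark~\ref{rem:bits}. For $\beta\le2$ the
limiter \eqref{eq:theta} makes each antenna signal uniform on a disc. For larger
$\beta$ it produces a truncated Gaussian signal, and the loss falls quickly.

\begin{table}[h]
\caption{Worst-case loss under antenna power constraints.}\label{tab:kappa}
\centering
\begin{tabular}{ccccc}
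\hline
$\beta$ & PAPR limit (dB) & $\kappa(\beta)$ & Power loss (dB) & Bits per receive antenna\\
\hline
1 & 0   & 2.7183 & 4.343  & 1.443\\
2 & 3.0 & 1.3591 & 1.333  & 0.443\\
3 & 4.8 & 1.0768 & 0.322  & 0.107\\
4 & 6.0 & 1.0226 & 0.097  & 0.032\\
8 & 9.0 & 1.0003 & 0.0015 & 0.0005\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sect:conclusions}

BC-MAC duality remains useful when the transmitted symbols themselves are
constrained. Under peak limits on antenna powers, the dual MAC gives the whole
capacity region of every Gaussian MIMO BC to within the loss of a scalar channel,
and this bound is sharp. Under $M$ general linear constraints, the worst-case
loss is asymptotically $\max\{1,(\log M)/\beta\}$. These results do not give the
exact region of an individual channel. They also concern discrete-time samples
with continuous amplitudes. Peaks between samples, finite-resolution converters
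and low-complexity codes for \eqref{eq:scheme} are not treated.

\appendices

\section{Proof of Proposition \ref{prop:point}}\label{app:point}

For $\blam\in(0,\infty)^M$, let $\bLam=\sum_m\lambda_m\bA_m$ and
\begin{align*}
J(\blam,\bQ)=W(\bLam,\bQ)-\sum_k\tr\bQ_k+\blam^T\bp,\qquad
J^*(\blam)=\max_{\bQ}J(\blam,\bQ).
\end{align*}
Since $W$ grows logarithmically in $\bQ$, the maximum is attained, and the
maximizers are bounded locally uniformly in $\blam$. In particular $J^*$ is
continuous. A code that satisfies \eqref{eq:avg} also satisfies the single
average constraint $\E[\bx^H\bLam\bx]\le\blam^T\bp$. Fact~\ref{fact:dual}
therefore gives
\begin{align}\label{eq:weak}
\max_{\br\in\cC_\infty(\bp)}\bw^T\br\le J^*(\blam)\quad\text{for every }\blam .
\end{align}

Let $\eta=\epsilon/M$. As $J^*(\blam)\ge\blam^T\bp$, the function
$J^*(\blam)-\eta\sum_m\log\lambda_m$ tends to infinity at the boundary of the
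orthant and at infinity. Let $\blam^*$ minimize it. The function
$J(\blam,\bQ)-\eta\sum_m\log\lambda_m$ is concave in $\bQ$. It is convex in
$\blam$, because $\log(|\bLam+\bG|/|\bLam|)$ is convex in $\bLam$ for
$\bG\succeq\bm 0$ \cite{DiggaviCover}. Restrict $\blam$ to a compact box with
$\blam^*$ in its interior, and restrict $\bQ$ to a compact convex set containing
all the corresponding maximizers. The minimax theorem gives a $\bQ^*$ for which
$(\blam^*,\bQ^*)$ is a saddle point. With $\bLam$ evaluated at $\blam^*$, the pair
$(\bLam,\bQ^*)$ is then an operating point.

The derivative with respect to $\lambda_m$ vanishes at the saddle point. By
\eqref{eq:Sigma}, this means
\begin{align*}
\tr(\bA_m\bSig)=P_m-\eta/\lambda_m^*<P_m ,
\end{align*}
and so $\tr(\bLam\bSig)=\blam^{*T}\bp-\epsilon$. The derivative of
$J(\blam^*,t\bQ^*)$ vanishes at $t=1$, which gives
\begin{align*}
\sum_k\tr\bQ_k^*=\sum_k(w_k-w_{k+1})\tr\big[(\bLam+\bG_k)^{-1}\bG_k\big]
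=\tr(\bLam\bSig).
\end{align*}
Hence $W(\bLam,\bQ^*)=J^*(\blam^*)-\epsilon$, and \eqref{eq:weak} completes the
proof. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:general}}\label{app:general}

We use the following results of Brenier, Caffarelli and McCann.

\begin{fact}[\cite{Brenier,Caffarelli,McCann}]\label{fact:transport}
Let $\gamma$ be a nondegenerate centered Gaussian density on a Euclidean space,
and let $\tilde\gamma$ be the density obtained by conditioning it on a compact
convex set with nonempty interior. There is a map $\tau$, the gradient of a
convex function, that carries $\gamma$ to $\tilde\gamma$. This map is
$1$-Lipschitz, and $\gamma(\bx)=\tilde\gamma(\tau(\bx))\,|\tau'(\bx)|$ for almost
every $\bx$.
\end{fact}

\emph{1) Upper bound.} Let $L$ be the right side of \eqref{eq:upper}. Apply
Proposition~\ref{prop:point} with $\bp/L$, whiten, and put
$\hat\bA_m=(L/P_m)\bA_m$, so that $\tr(\hat\bA_m\bSig)<1$. We may assume
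$\bSig\ne\bm 0$, since otherwise $W=0$. Let $\mathcal V$ be the range of $\bSig$,
with real dimension $d$. The vector $\bg\sim\CN(\bm 0,\bSig)$ is nondegenerate on
$\mathcal V$, and entropies below are taken on that space. Define
\begin{align*}
\mathcal K_t=\{\bx\in\mathcal V:\bx^H\hat\bA_m\bx\le t\text{ for all }m\},\qquad
f(t)=-\log\Pr(\bg\in\mathcal K_t).
\end{align*}
Each $\mathcal K_t$ is compact and convex, and
$\mathcal K_t=\sqrt t\,\mathcal K_1$. Let $\bg_t$ have the law of $\bg$
conditioned on $\mathcal K_t$.

We first compute the entropy lost by conditioning. Write the density of $\bg$ as
$c\,e^{-q(\bx)}$, where $q$ is a quadratic form and $\E\,q(\bg)=d/2$. Then
$h(\bg)-h(\bg_t)=f(t)+d/2-\E\,q(\bg_t)$. Differentiating
$e^{-f(t)}=c\,t^{d/2}\int_{\mathcal K_1}e^{-tq(\bx)}d\bx$ gives
$-tf'(t)=d/2-\E\,q(\bg_t)$. Thus
\begin{align}\label{eq:Delta}
\Delta(t):=h(\bg)-h(\bg_t)=f(t)-tf'(t).
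\end{align}

Next we choose $t$. The variable $\bg^H\hat\bA_m\bg$ is a combination of
independent unit exponential variables, with nonnegative coefficients whose sum
is below one. Hence $\E\exp(a\,\bg^H\hat\bA_m\bg)\le1/(1-a)$ for $0\le a<1$.
Taking $a=1-1/t_0$ in the Chernoff bound and summing over $m$,
\begin{align*}
\Pr(\bg\notin\mathcal K_{t_0})\le Mt_0e^{1-t_0}=t_0^{-2},
\qquad\text{so}\qquad f(t_0)\le2t_0^{-2}.
\end{align*}
The function $f$ is smooth, nonnegative and decreasing. By the mean value theorem
there is a $t\in[t_0,t_0+1]$ with $-f'(t)\le f(t_0)$. For this $t$,
\eqref{eq:Delta} gives $\Delta:=\Delta(t)\le(t_0+2)f(t_0)\le4/t_0$.

Let $\tau$ be the map of Fact~\ref{fact:transport} that carries $\bg$ to $\bg_t$
on $\mathcal V$. Almost surely $\bm 0\prec\tau'(\bg)\preceq\bI$, and
$\E\log|\tau'(\bg)|=-\Delta$. Let $\phi$ act as $e^{\Delta}\tau$ on the
$\mathcal V$ component and as the identity on the orthogonal component. The
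eigenvalues of $\log\tau'(\bg)$ are nonpositive, so each is at least their sum
$\log|\tau'(\bg)|$. It follows that $\phi$ is a limiter and that
\begin{align*}
\E\,\tr\big(\underline{\bSig}\log\phi'(\bg)\big)
\ge\tr(\underline{\bSig})\,\big(\Delta+\E\log|\tau'(\bg)|\big)=0 .
\end{align*}
The input $\bx=\phi(\bg)$ has the law of $e^\Delta\bg_t$. Therefore
\begin{align*}
\bx^H\hat\bA_m\bx\le e^{2\Delta}t\le\beta L,\qquad
\E[\bx^H\hat\bA_m\bx]\le e^{2\Delta+f(t)}\tr(\hat\bA_m\bSig)<L .
\end{align*}
These are the hypotheses of Proposition~\ref{prop:duality}. Letting
$\epsilon\to0$ for each $\bw$ proves \eqref{eq:upper}. Since $t_0\sim\log M$, this
is the upper bound in \eqref{eq:general}.

\emph{2) Lower bound.} A scalar channel with a repeated constraint shows that
$L(M,\beta)\ge1$. For large $M$, set $N=\lceil\log^2M\rceil$ and
$t=\log M-4\log\log M$. Draw $\ba_1,\dots,\ba_M$ independently and uniformly from
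the unit sphere of $\mathbb{C}^N$. For a fixed unit vector $\bx$,
\begin{align*}
\Pr\big(|\ba_m^H\bx|^2\ge t/N\big)=(1-t/N)^{N-1}\ge e^{-t-2}.
\end{align*}
The probability that this event fails for every $m$ is at most
$\exp(-e^{-2}\log^4M)$. The sphere has a $(1/N)$-net with at most
$(3N)^{2N}=\exp(O(\log^2M\log\log M))$ points. By the union bound, the $\ba_m$ can
be chosen so that $\max_m|\ba_m^H\bx|\ge\sqrt{t/N}$ at every point of the net.
Then, for every $\bx\in\mathbb{C}^N$,
\begin{align}\label{eq:net}
\max_m|\ba_m^H\bx|^2\ge\Big(\sqrt{t/N}-1/N\Big)^2\|\bx\|^2\ge\frac{t-2}{N}\|\bx\|^2 .
\end{align}

Take one user with $\bH_1=\bI$, and let $\bA_m=\ba_m\ba_m^H$ and $P_m=1$. The
covariance $\bI/L$ is feasible for $\cC_\infty(\bp/L)$ and achieves the rate
$N\log(1+1/L)$. By \eqref{eq:net}, the peak constraints force
$\|\bx\|^2\le\beta N/(t-2)$, so every rate in $\cC_\beta(\bp)$ is at most
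$N\log(1+\beta/(t-2))$. Hence $L(M,\beta)\ge(t-2)/\beta$, which completes the
proof of \eqref{eq:general}. \hfill$\blacksquare$

\end{document}
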